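\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\p}{\partial}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title[Totally real embeddings in odd dimensions]{Totally real embeddings of odd-dimensional manifolds and a Massey product of Wu classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

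\begin{abstract}
For every odd $n\geq 3$ we determine which closed $n$-manifolds admit a totally real embedding in $\C^n$. By the h-principle this amounts to computing the parity of the number of double points of a totally real, or Lagrangian, immersion. When $n+1$ is not a power of two, we show that this parity is the sum of the Kervaire semicharacteristic and a number given by a triple Massey product of Wu classes. When $n+1$ is a power of two, the Massey product is replaced by a Hopf invariant of the stable Gauss map. This extends Audin's criterion for orientable manifolds of dimension $4m+1$. As applications we show that cohomology with its Steenrod operations does not decide the embedding problem, and we compute the least number of double points of an exact Lagrangian immersion in odd dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

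Let $V$ be a closed connected $n$-manifold. An immersion $f:V\to\C^n$ is \emph{totally real} if none of its tangent planes contains a complex line. Lagrangian immersions are examples. Gromov's h-principles \cite{G86,F86} say that a totally real immersion exists exactly when $TV\otimes\C$ is trivial. For odd $n\geq3$ they also say that a totally real embedding exists exactly when $d(f)=0$ for one of these immersions, where $d(f)\in\Z/2$ is the number of double points of a generic perturbation of $f$.

What remains is the homotopical problem of computing $d(f)$, which was taken up by Audin \cite{Au88}. For even $n$ the embedding problem is governed by the Euler characteristic. For orientable $V$ of dimension $n=4m+1\geq5$, she proved that $d(f)$ is the Kervaire semicharacteristic
\[
\kappa(V)=\tfrac12\dim H^*(V;\Z/2) \pmod 2 .
\]
She also obtained partial results for $n\equiv3$ mod $4$, concerning stably parallelizable manifolds and certain manifolds with $n\equiv 3$ mod $8$. See \cite{EEMS13,KT18} for later accounts. To our knowledge there has been no general criterion for $n\equiv 3$ mod $4$, nor for non-orientable manifolds of odd dimension.

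In this article we treat all odd dimensions. The formula $d(f)=\kappa(V)$ fails in general, and the main point is to identify the missing term. Write $n=2k-1\geq 3$, take cohomology with $\Z/2$ coefficients, and let $v_r$ be the Wu classes of $V$. Call a pair of positive integers $(i,j)$ \emph{admissible} if $i+j=k$ and $\binom ki$ is odd. If $TV\otimes\C$ is trivial, then for such a pair
\[
v_i^2=0,\qquad v_j^2=0,\qquad v_iv_j=v_k=0,
\]
by Lemma \ref{lem:wu} below and because $k>n/2$. So the triple Massey product $\langle v_i,v_i,v_j\rangle$ is defined, and multiplication by $v_j$ kills its indeterminacy.

\begin{definition}\label{def:mu}
The \emph{Massey invariant} of $V$ is
\[
\mu_{i,j}(V)=\big(\langle v_i,v_i,v_j\rangle\cup v_j\big)[V]\in\Z/2 .
\]
Explicitly, choose cocycles $x,y$ representing $v_i,v_j$ and cochains $u,a$ with $\delta u=xx$ and $\delta a=xy$. Then $\mu_{i,j}(V)$ is the value of $uyy+xay$ on the fundamental class.
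\end{definition}

\begin{theorem}\label{thm:intro}
Let $V$ be a closed connected manifold of dimension $n=2k-1$, where $k$ is not a power of two, and let $(i,j)$ be admissible. Every totally real immersion $f:V\to\C^n$ satisfies
\[
d(f)=\kappa(V)+\mu_{i,j}(V).
\]
Hence $V$ has a totally real embedding in $\C^n$ if and only if $TV\otimes\C$ is trivial and $\kappa(V)=\mu_{i,j}(V)$.
\end{theorem}

\begin{remark} A few comments on the statement:
\begin{enumerate}
\item Admissible pairs exist exactly when $k$ is not a power of two. One may take for $i$ the largest power of two dividing $k$. The theorem shows that $\mu_{i,j}(V)$ does not depend on the pair, so we also write $\mu(V)$.
\item For $n=5$ the correction term is $\langle w_1,w_1,w_2\rangle w_2$. For orientable $V$ and $n=11$ it is $\langle w_2,w_2,w_4\rangle w_4$.
\item Both $\kappa$ and $\mu$ are homotopy invariants, and both can be computed from a triangulation by linear algebra over $\Z/2$.
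\end{enumerate}
\end{remark}

One step of our argument resembles the method that \'Alvarez-Gavela and Darrow \cite{AD21} used to simplify the caustics of Lagrangian homotopy spheres. After applying an h-principle, they compare the Gauss map with its stabilization. They show that the kernel of $\pi_n(U_n/O_n)\to\pi_n(U/O)$ is generated by a single sphere of folds, and they count copies of this generator by an Euler characteristic, using the Poincar\'e--Hopf theorem. The generator is the Gauss map of the Whitney sphere, which has one double point. We make a similar count for a stable null-cobordism $W$ in place of a stable null-homotopy, and find $d(f)=\chi(W)$.

The Massey invariant measures exactly the difference between $\chi(W)$ and $\kappa(\p W)$. Therefore $d+\kappa+\mu$ is a homomorphism on a cobordism group which was computed by Smith and Stong \cite{SS68}. To see that it vanishes, we show that all three terms vanish on products and are preserved by a twisted squaring operation which takes dimension $n$ to dimension $2n+1$. This reduces the theorem to one orientable manifold in each dimension $4m+1$, and there we invoke Audin's result.

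Lagrangian cobordism is a basic tool in Audin's work \cite{Au87,Au88}, and the relation between semicharacteristics and intersection forms comes from \cite{KM63,LMP69}. The semicharacteristic has recently been interpreted as a secondary Stiefel--Whitney number in \cite{La25}. What is new here is the Massey term and its computation.

\subsection{The exceptional dimensions}

Suppose now that $k\geq2$ is a power of two. Then $d(f)$ can depend on $f$, as is well known for $S^3$. We will see that this happens in every such dimension, so the formula must involve the trivialization $\varphi$ of $TV\otimes\C$ induced by $f$.

The trivialization defines a stable Gauss map $G:V\to U/O$. The universal Wu class $v_k\in H^k(U/O)$ has square zero and pulls back to zero on $V$. This is the situation in which Steenrod's functional square \cite{St49} gives a mod $2$ Hopf invariant of $G$. Its indeterminacy consists of Stiefel--Whitney numbers, and in Section \ref{sec:excep} we remove it by requiring that the invariant vanish on products. We denote the result by $\eta(V,\varphi)\in\Z/2$. It can be evaluated by means of relative Chern numbers, see Lemma \ref{lem:chern}.

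For a map $g:V\to U_n$, let $E_g$ be the complex vector bundle over $V\times S^1$ with clutching function $g$.

\begin{theorem}\label{thm:excep}
Let $V$ be a closed connected manifold of dimension $n=2k-1$, where $k\geq 2$ is a power of two. A totally real immersion $f:V\to\C^n$ which induces the trivialization $\varphi$ satisfies
\[
d(f)=\kappa(V)+\eta(V,\varphi),
\]
and $\eta(V,g\varphi)=\eta(V,\varphi)+c_k(E_g)[V\times S^1]$ mod $2$. Hence, when $TV\otimes\C$ is trivial, one of the following holds.
\begin{enumerate}
\item Some $E_g$ has odd Chern number $c_k$. Then $V$ has a totally real embedding in $\C^n$.
\item No $E_g$ has odd Chern number $c_k$. Then $\eta(V)=\eta(V,\varphi)$ is independent of $\varphi$, and $V$ has a totally real embedding in $\C^n$ if and only if $\kappa(V)=\eta(V)$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

\subsubsection{The role of the semicharacteristic}

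A single vanishing Wu class is enough to remove the correction term.

\begin{corollary}\label{cor:spin}
In the situation of Theorem \ref{thm:intro}, suppose that $v_i(V)=0$ for some admissible pair $(i,j)$. Then $V$ has a totally real embedding in $\C^n$ if and only if $TV\otimes\C$ is trivial and $\kappa(V)=0$. This applies to all spin manifolds of odd dimension $n\geq5$ with $n\not\equiv7$ mod $8$.
\end{corollary}

In general a secondary invariant is unavoidable.

\begin{corollary}\label{cor:pairs}
Let $n=2k-1$ with $k$ not a power of two. There are closed connected $n$-manifolds $V$ and $V'$ with trivial complexified tangent bundles, such that $H^*(V)\simeq H^*(V')$ as algebras over the Steenrod algebra, $V$ has a totally real embedding in $\C^n$, and $V'$ has none. If $n\equiv3$ mod $4$, both can be taken simply connected.
\end{corollary}

\subsubsection{Lagrangian immersions}

Let $s(V,\varphi)$ be the least number of double points of a self-transverse exact Lagrangian immersion $V\to\C^n$ which induces $\varphi$ up to homotopy. Ekholm, Eliashberg, Murphy and Smith \cite{EEMS13} proved that $s(V,\varphi)\in\{1,2\}$ for odd $n\geq 3$. Our formulas decide between the two values.

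\begin{corollary}\label{cor:min}
Let $V$ be closed and connected, of dimension $n=2k-1\geq3$, and let $\varphi$ trivialize $TV\otimes\C$. Put $\rho=\eta(V,\varphi)$ if $k$ is a power of two and $\rho=\mu(V)$ otherwise. Then $s(V,\varphi)=1$ if $\kappa(V)\neq\rho$, and $s(V,\varphi)=2$ if $\kappa(V)=\rho$.
\end{corollary}

Finally, the correction term is an obstruction to the simplification of caustics.

\begin{corollary}\label{cor:folds}
Let $n\geq3$ be odd and let $f:V\to\C^n$ be a Lagrangian immersion of a closed connected manifold whose tangencies with the constant distribution $i\R^n$ are all folds. Then $d(f)=\kappa(V)$.
\end{corollary}

\subsection{Structure of the article}

Section \ref{sec:fill} counts the double points of a boundary and reduces Theorem \ref{thm:intro} to the vanishing of a cobordism invariant. Section \ref{sec:compute} proves this vanishing. Section \ref{sec:excep} deals with the dimensions $2^q-1$, and Section \ref{sec:app} contains the proofs of the corollaries.

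\section{Double points and stable trivializations}\label{sec:fill}

Manifolds are smooth, and from now on they need not be connected. Homology, cohomology and cochains have $\Z/2$ coefficients unless others are indicated.

\subsection{Totally real immersions}

\subsubsection{The h-principles}

An immersion $f:V\to\C^n$ of an $n$-manifold is totally real precisely when the complex linear extension $TV\otimes\C\to\C^n$ of $df$ is a trivialization.

\begin{theorem}[\cite{G86,Le76,F86,W44a}]\label{thm:hp}
Let $V$ be a closed $n$-manifold.
\begin{enumerate}
\item Every homotopy class of trivializations of $TV\otimes\C$ is induced by a totally real immersion, and even by an exact Lagrangian immersion.
\item Suppose that $V$ is connected and $n\geq3$ is odd. Then $V$ has a totally real embedding in $\C^n$ if and only if it has a totally real immersion $f$ with $d(f)=0$.
\end{enumerate}
\end{theorem}

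Part (2) combines two results. By Whitney, an immersion with $d(f)=0$ is regularly homotopic to an embedding. By Gromov and Forstneri\v c, a totally real immersion which is regularly homotopic to an embedding can be deformed to a totally real embedding.

The number $d(f)$ is a regular homotopy invariant, so by the Smale--Hirsch theorem it depends only on the homotopy class of the induced trivialization $\varphi$. We write it as $d(V,\varphi)$, or just $d(V)$. It is additive under disjoint union, since two closed $n$-manifolds in $\R^{2n}$ have mod $2$ intersection number zero.

\subsubsection{Cross-caps}

Let $W$ be a compact $(n+1)$-manifold, $\zeta\to W$ a real vector bundle of rank $2n+1$, and $A:TW\to\zeta$ a homomorphism which is injective over $\p W$. In $\mathrm{Hom}(TW,\zeta)$ the homomorphisms of corank one have codimension $n+1$, and those of higher corank have codimension at least $2n+4$. So $A$ has a mod $2$ intersection number $\sigma(A)$ with the locus of non-injective homomorphisms. It depends only on $A|_{\p W}$. If $W$ is closed, the Thom--Porteous formula gives
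\begin{equation}\label{eq:porteous}
\sigma(A)=w_{n+1}(\zeta-TW)[W].
\end{equation}

\begin{lemma}[Whitney \cite{W44b}]\label{lem:caps}
Let $\zeta$ be the trivial bundle $\R^{2n}\oplus\R$. Suppose that $A=df\oplus(\pm1)$ on $TW|_{\p W}=T\p W\oplus\R$, where $f:\p W\to\R^{2n}$ is an immersion and the sign may depend on the component. Then $\sigma(A)=d(f)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is self-transverse. Place each component of $f(\p W)$ at height $1$ or $0$ in $\R^{2n}\times[0,1]$, according to its sign, and extend to a generic map $F:W\to\R^{2n}\times[0,1]$ which is a product near $\p W$. Then $\sigma(A)=\sigma(dF)$ is the number of cross-caps of $F$. The unordered pairs of distinct points with the same image under $F$ form a $1$-manifold, which is compactified by adding one end point for each cross-cap. Its other boundary points are the double points of $F|_{\p W}$. The total number of boundary points is even.
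\end{proof}

\subsection{Fillings}

\subsubsection{Stable trivializations}

\begin{definition}
A \emph{$\C$-framing} of a compact manifold $Y$ is a homotopy class of stable trivializations of $TY\otimes\C$.
\end{definition}

The space $U/U_n$ is $2n$-connected. So $\C$-framings of an $n$-manifold correspond bijectively to homotopy classes of trivializations of $TY\otimes\C$ itself, and $d(V)$ is defined for every closed $\C$-framed $V$ of positive dimension. A $\C$-framing of $W$ induces one of $\p W$. It does not matter whether we use the inward or the outward normal for this, because $U_1$ is connected. We write $\Omega_*$ for the cobordism ring of closed $\C$-framed manifolds. It is an algebra over $\Z/2$.

A $\C$-framing determines a \emph{stable Gauss map} $G:Y\to U/O$, which sends a point to the image of its tangent space under a unitary trivialization. The tautological stable bundle over $U/O$ pulls back to $TY$ under $G$.

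\subsubsection{An Euler characteristic count}

\begin{lemma}\label{lem:fill}
If $W$ is a compact $\C$-framed $(n+1)$-manifold, then $d(\p W)=\chi(W)$ mod $2$.
\end{lemma}

\begin{proof}
Let $f$ be a totally real immersion of $\p W$ which induces its $\C$-framing, and let $\nu$ be the outward normal. Represent the $\C$-framing of $W$ by a trivialization $\Phi:TW\otimes\C\to\C^n\oplus\C$ which agrees with $df$ on $T\p W$ and takes $\nu$ to $(0,1)$. Put $e=(0,\sqrt{-1})$, and let $A$ be the composition of $\Phi|_{TW}$ with the projection $\C^n\oplus\C\to\C^n\oplus\R$ along $e$. Over $\p W$ we have $A=df\oplus1$. Hence $\sigma(A)=d(\p W)$ by Lemma \ref{lem:caps}.

Write $\Phi^{-1}(e)=a+\sqrt{-1}\,b$, where $a$ and $b$ are vector fields on $W$. Then $b=\nu$ along $\p W$, and after perturbing $\Phi$ in the interior we may assume that the zeros of $b$ are nondegenerate. The map $A_x$ has a kernel exactly when $e\in\Phi(T_xW)$, that is, when $b(x)=0$. At such a point the kernel is spanned by $a(x)$, and $\Phi$ identifies the cokernel with $\sqrt{-1}\,T_xW$. Since $\Phi(a)=e-\Phi(\sqrt{-1}\,b)$, the derivative of $A(a)$, read in the cokernel, is $-\sqrt{-1}\,\nabla b$. This is an isomorphism, so $A$ meets the corank one locus transversely at $x$. Thus $\sigma(A)$ is the number of zeros of $b$, which is $\chi(W)$ mod $2$ by the Poincar\'e--Hopf theorem.
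\end{proof}

\begin{remark}
A small sphere around a zero of $b$ carries the $\C$-framing which extends over the disk. This is the $\C$-framing of the Whitney sphere, whose Gauss map is the sphere of folds of \cite{AD21}. So Lemma \ref{lem:fill} is the analogue for cobordisms of the count in \cite[Section 3.3]{AD21}. It is also a formal counterpart of the relation between the Thurston--Bennequin invariant and the Euler characteristic of a Lagrangian filling \cite{C10}.
\end{remark}

\begin{lemma}\label{lem:rank}
Let $W$ be a compact $\C$-framed manifold of dimension $2k$, and let $c\in H^k(W,\p W)$ be any lift of the Wu class $v_k(W)$. Then
\[
d(\p W)+\kappa(\p W)=\big(c\cup v_k(W)\big)[W,\p W].
\]
\end{lemma}

\begin{proof}
Let $r$ be the rank of the cup product form on $H^k(W,\p W)$, which is the rank of $H_k(W)\to H_k(W,\p W)$. As in \cite[Lemma 5.6]{KM63}, add up the dimensions in the exact sequence of the pair, from this map down to $H_0(W,\p W)$, and use Poincar\'e duality. This gives $r\equiv\chi(W)+\kappa(\p W)$ mod $2$.

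The class $c$ is characteristic, meaning that $x\cdot x=c\cdot x$ for all $x$. Modulo its radical, a symmetric form over $\Z/2$ is either alternating or has an orthonormal basis. In both cases $r\equiv c\cdot c$. Now apply Lemma \ref{lem:fill}.
\end{proof}

\subsection{Reduction to cobordism theory}

\subsubsection{Wu classes modulo squares}

For a real vector bundle $\xi$ let $v(\xi)=\Sq^{-1}w(\xi)$ be the total Wu class, and put $v(z)=\sum_r v_r(\xi)z^r$ for an indeterminate $z$. For the tangent bundle of a closed $p$-manifold, $v_r=0$ whenever $r>p/2$. The next lemma is elementary; compare \cite{SY87}.

\begin{lemma}\label{lem:wu}
\leavevmode
\begin{enumerate}
\item Modulo products of Stiefel--Whitney classes, $v_r$ equals $w_r$ if $r$ is a power of two, and equals $0$ for all other $r>0$.
\item If $w_r(\xi)^2=0$ for all $r>0$, and in particular if $\xi\otimes\C$ is stably trivial, then
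\[
v(z)v(z')=v(z+z'),\qquad\text{that is,}\qquad v_rv_s=\binom{r+s}{r}v_{r+s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(x)=x+x^2+x^4+x^8+\cdots$. This series is additive and satisfies $\ell(x)+\ell(x)^2=x$. It follows that $\Sq^{-1}x=\ell(x)$ for $x$ of degree one. So $v(z)$ is the multiplicative characteristic class associated with the series $g_z(x)=1+\ell(zx)$, whose logarithmic derivative in $x$ is
\[
\frac{\p_xg_z}{g_z}=\frac{z}{1+\ell(zx)}=\frac{\ell(zx)}{x}.
\]
By Cauchy's formula \cite[Section 1.4]{H66}, the coefficient of the monomial $w_r$ in $v_r$ is the coefficient of $x^r$ in $x\,\p_xg_1/g_1=\ell(x)$. This proves (1).

The logarithmic derivative is additive in $z$. Hence $g_zg_{z'}/g_{z+z'}$ has derivative zero, and so it is a series in $x^2$ with constant term $1$. The associated multiplicative class $v(z)v(z')/v(z+z')$ is then a series in the elementary symmetric functions of the squares of the roots, which are the classes $w_r^2$. So it equals $1$ when these vanish. Finally, $w_r(\xi)^2$ is the mod $2$ reduction of $c_r(\xi\otimes\C)$.
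\end{proof}

In particular $v_r^2=0$ for $r>0$ on any $\C$-framed manifold. So a closed $\C$-framed manifold of positive dimension has even Euler characteristic, since $\chi\equiv v_r^2$ in dimension $2r$.

\subsubsection{The Massey invariant of a boundary}

\begin{lemma}\label{lem:mubd}
Let $W$ be a compact $\C$-framed manifold of dimension $2k$ and let $(i,j)$ be admissible. Then $\mu_{i,j}(\p W)=d(\p W)+\kappa(\p W)$.
\end{lemma}

\begin{proof}
Choose cocycles $x,y$ on $W$ representing $v_i,v_j$, and a cochain $u$ on $W$ with $\delta u=xx$. Choose a cochain $a$ on $\p W$ with $\delta a=xy|_{\p W}$, and extend it arbitrarily to $W$. Then $c=xy+\delta a$ is a relative cocycle. Its class lifts $v_iv_j=v_k(W)$. We have
\[
\delta(uyy+xay)=xxyy+x(\delta a)y=x\,c\,y .
\]
By Stokes' formula and the commutativity of the cup product in cohomology, $\mu_{i,j}(\p W)=([c]\cup v_k(W))[W,\p W]$. The claim follows from Lemma \ref{lem:rank}.
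\end{proof}

All three invariants are additive under disjoint union. So for $n=2k-1$ and each admissible pair we obtain a homomorphism
\[
\varepsilon_{i,j}=d+\kappa+\mu_{i,j}:\Omega_n\to\Z/2 .
\]
The following is proved in Section \ref{sec:compute}.

\begin{theorem}\label{thm:main}
The homomorphism $\varepsilon_{i,j}$ is zero for every admissible pair $(i,j)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:intro} assuming Theorem \ref{thm:main}]
Give $V$ the $\C$-framing induced by $f$. The equation $\varepsilon_{i,j}(V)=0$ is the formula for $d(f)$. The criterion for embeddings follows from Theorem \ref{thm:hp}.
\end{proof}

\section{Homotopical computation}\label{sec:compute}

\subsection{Background}

\subsubsection{The cobordism ring}

By the Pontryagin--Thom construction, $\Omega_*=\pi_*M$, where $M$ is the Thom spectrum of $U/O\to BO$. Recall that $H^*(U/O)$ is the exterior algebra on $w_1,w_2,\dots$. Let $s_n$ be the characteristic class given by the sum of the $n$-th powers of the Stiefel--Whitney roots.

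\begin{theorem}[Smith--Stong \cite{SS68}, see also \cite{Au87}]\label{thm:ss}
A class in $\Omega_*$ is determined by its Stiefel--Whitney numbers. The ring $\Omega_*$ is a polynomial algebra over $\Z/2$ with one generator in each odd degree $n$ which is not of the form $2^q-1$. A class $X$ of such a degree can serve as the generator if and only if $s_n[X]\neq0$.
\end{theorem}

For convenience we recall why the last assertion holds. The spectrum $M$ is a wedge of mod $2$ Eilenberg--MacLane spectra. By \cite{MM65}, the algebra $H_*(M)$ is generated by the Hurewicz image together with lifts of the generators of the dual Steenrod algebra, which have degrees $2^q-1$. The class $s_n$ vanishes on decomposable elements. For odd $n$ it is nonzero in $H^n(U/O)$, since it equals $w_n$ modulo products. So it is nonzero on $\Omega_n$ when $n$ is odd and not of the form $2^q-1$.

\subsubsection{Change of trivialization}

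When $k$ is not a power of two, the next lemma says that $d(f)$ does not depend on $f$. We claim no novelty for this, see \cite{B73,Au88}, but we need the precise formula in Section \ref{sec:excep}.

\begin{lemma}\label{lem:change}
Let $V$ be closed of dimension $n=2k-1$, let $\varphi$ trivialize $TV\otimes\C$, and let $g:V\to U_n$. Then $d(V,\varphi)+d(V,g\varphi)$ equals $c_k(E_g)[V\times S^1]$ mod $2$ if $k$ is a power of two, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
Choose a homomorphism $A:T(V\times[0,1])\to\C^n\oplus\R$ which equals $\varphi\oplus1$ over $V\times0$ and $g\varphi\oplus1$ over $V\times1$. By Lemma \ref{lem:caps}, $\sigma(A)=d(V,\varphi)+d(V,g\varphi)$. Gluing the two ends gives a homomorphism $TY\to E_g\oplus\R$ over $Y=V\times S^1$. By \eqref{eq:porteous},
\[
\sigma(A)=\big(w(E_g)\,w(Y)^{-1}\big)[Y].
\]
Apply Wu's formula $(\Sq\,x)[Y]=(v(Y)x)[Y]$ to $x=v(E_g)v(Y)^{-1}$. It shows that the right hand side is $v_{2k}(E_g)[Y]$.

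The bundle $E_g$ is trivial over $V\times0$. So its Stiefel--Whitney classes of positive degree are multiples of the generator of $H^1(S^1)$, and their products vanish. The result follows from Lemma \ref{lem:wu}(1), because $w_{2k}(E_g)$ is the reduction of $c_k(E_g)$.
\end{proof}

\subsubsection{Orientable manifolds of dimension $4m+1$}

\begin{theorem}[Audin \cite{Au88}, as stated in \cite{KT18}]\label{thm:audin}
A closed connected orientable manifold $V$ of dimension $n=4m+1\geq5$ has a totally real embedding in $\C^n$ if and only if $TV\otimes\C$ is trivial and $\kappa(V)=0$.
\end{theorem}

\begin{corollary}\label{cor:base}
If $V$ is a closed orientable $\C$-framed manifold of dimension $4m+1\geq 5$, then $\varepsilon_{i,j}(V)=0$ for every admissible pair.
\end{corollary}

\begin{proof}
We may assume that $V$ is connected. Here $k=2m+1$ is not a power of two. By Lemma \ref{lem:change}, $d(V)$ is independent of the $\C$-framing, and so it vanishes exactly when $V$ has a totally real embedding. Thus $d(V)=\kappa(V)$.

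One of $i$ and $j$ is odd. For odd $r$, Lemma \ref{lem:wu} gives $v_r=v_1v_{r-1}=0$. So in Definition \ref{def:mu} we may take either $y=0$, or $x=0$ and $u=a=0$. Hence $\mu_{i,j}(V)=0$.
\end{proof}

\subsection{Products and twisted squares}

The \emph{twisted square} $\Gamma X$ of a closed $p$-manifold $X$ is the mapping torus of the interchange $T(x,y)=(y,x)$ of $X\times X$. We write it as
\[
\Gamma X=(X\times X\times\R)\,/\,(x,y,\theta+\pi)\sim(y,x,\theta).
\]
It has dimension $2p+1$. This is the manifold $P(1,X)$ of R.~L.~W.~Brown, who showed that it is indecomposable in unoriented cobordism exactly when $X$ is \cite{B71}. In other words,
\begin{equation}\label{eq:brown}
s_{2p+1}[\Gamma X]=s_p[X].
\end{equation}
A totally real immersion $f:X\to\C^p$ gives a map
\begin{equation}\label{eq:gamma}
\Gamma f:\Gamma X\to\C^{2p+1},\qquad \Gamma f(x,y,\theta)=\big(f(x)+f(y),\ e^{\sqrt{-1}\,\theta}(f(x)-f(y)),\ e^{2\sqrt{-1}\,\theta}\big).
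\end{equation}
For fixed $\theta$, the first two entries are the composition of $f\times f$ with a complex linear isomorphism. The last entry is an immersion of the circle $\R/\pi\Z$. So $\Gamma f$ is a totally real immersion, and we give $\Gamma X$ the $\C$-framing which it induces.

\subsubsection{Double points and semicharacteristics}

Let $F:Y\to\R^{2n}$ be an immersion of a closed $n$-manifold. Over the space of unordered pairs of distinct points of $Y$, let $\lambda$ be the real line bundle associated with the double cover by ordered pairs. The difference $F(a)-F(b)$ is a section of $\R^{2n}\otimes\lambda$ with compact zero set, and $d(F)$ counts its zeros. Suppose that the zero set is cut out cleanly. Then each component $Z$ contributes $w_{\mathrm{top}}(N)[Z]$ to $d(F)$, where $N$ is the cokernel of the derivative of the section along $Z$.

\begin{lemma}\label{lem:dk}
Let $X$ and $X'$ be closed $\C$-framed manifolds of positive dimension.
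\begin{enumerate}
\item If $X\times X'$ has odd dimension, then $d(X\times X')=\kappa(X\times X')=0$.
\item If $X$ has odd dimension, then $d(\Gamma X)=d(X)$ and $\kappa(\Gamma X)=\kappa(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose self-transverse totally real immersions $f$ and $f'$, without triple points, which induce the $\C$-framings.

(1) The zero set for $f\times f'$ is clean. Each double point of $f$ contributes a copy of $X'$, along which $N$ is the normal bundle of $f'$. This bundle is isomorphic to $TX'$, so the contribution is $\chi(X')\equiv0$. The same holds with the roles reversed. What is left are two transverse double points for each pair consisting of a double point of $f$ and a double point of $f'$. Hence $d(X\times X')=0$.

The total Betti numbers of $X$ and $X'$ are even, because their Euler characteristics are. So the total Betti number of $X\times X'$ is divisible by $4$, and $\kappa(X\times X')=0$.

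(2) Two points with the same image under $\Gamma f$ can be written with the same $\theta$, and then they have the same image under $f\times f$. The vectors $\p_\theta\Gamma f$ at the two points are equal. It follows that the zero set is clean and is swept out by the zero set for $f\times f$. The bundle $N$ surjects onto the normal bundle of the unit circle in $\C$ tensored with $\lambda$, that is, onto $\lambda$. There are two kinds of components.

First, a double point $\{x,x'\}$ of $f$ gives a copy of $X\times\R/2\pi\Z$, which consists of the pairs $\{(x,y,\theta),(x',y,\theta)\}$. These pairs are ordered by $x$ and $x'$, so $\lambda$ is trivial. Then $N$ has a trivial line bundle as a quotient, and the contribution is $0$.

Second, the transverse double points $\{(x,y),(x',y')\}$ of $f\times f$ sweep out circles, one for each orbit of $T$, and along these $N=\lambda$. Such a circle contributes $1$ exactly when going around it exchanges the two points of the pair. Since $T^2$ is the identity, this happens exactly when $T(x,y)=(x',y')$. The pair is then $\{(x,x'),(x',x)\}$, and there is one such pair for each double point of $f$. Hence $d(\Gamma X)=d(X)$.

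Finally, put $H=H^*(X)$ and $\dim H=2b$. By the Wang sequence, $\frac12\dim H^*(\Gamma X)$ is the dimension of the space of $T$-invariants in $H\otimes H$. This dimension is $b(2b+1)\equiv b$ mod $2$.
\end{proof}

\subsubsection{A generating function for the Massey invariant}

Let $X$ be a closed $\C$-framed manifold of dimension $p>0$. Triangulate it and order the vertices. Let $\cA$ be its algebra of simplicial cochains, and let $\int:\cA\to\Z/2$ be evaluation on the fundamental cycle. Choose a graded linear map $\iota:H^*(X)\to\cA$ which picks a cocycle in each class. Put $\sv_r=\iota(v_r)$ and $\sv(z)=\sum\sv_rz^r$. Note that the cocycle $\sv_r$ is zero for $r>p/2$. By Lemma \ref{lem:wu} there is a polynomial $h(z,z')=\sum h_{r,s}z^rz'^s$, with $h_{r,s}\in\cA^{r+s-1}$, such that
\begin{equation}\label{eq:h}
\delta h(z,z')=\sv(z)\sv(z')+\sv(z+z').
\end{equation}
Define a polynomial with coefficients in $\Z/2$ by
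\begin{equation}\label{eq:M}
\mathsf M_X=\int h(z_1,z_2)\sv(z_3)\sv(z_4)+\int\sv(z_1)h(z_2,z_3)\sv(z_4).
\end{equation}
Suppose that $p=2k-1$ and $(i,j)$ is admissible. Since $\binom{2i}{i}$ is even and $\sv_k=0$, equation \eqref{eq:h} gives $\delta h_{i,i}=\sv_i\sv_i$ and $\delta h_{i,j}=\sv_i\sv_j$. Therefore
\begin{equation}\label{eq:coef}
\mu_{i,j}(X)=\text{the coefficient of } z_1^iz_2^iz_3^jz_4^j \text{ in } \mathsf M_X .
\end{equation}

Massey products are preserved by multiplicative quasi-isomorphisms. So \eqref{eq:coef} remains true if we replace $\cA$ by any differential algebra which receives a multiplicative quasi-isomorphism from the cochains of $X$. All that is needed in that algebra is a solution $(\sv,h)$ of \eqref{eq:h} such that the $\sv_r$ are cocycles, $\sv_i$ and $\sv_j$ represent $v_i$ and $v_j$, and $\sv_k=0$.

We will use the dual of the Eilenberg--Zilber shuffle map. This is a natural multiplicative quasi-isomorphism from the normalized cochains of a product of finite simplicial sets to the tensor product of their normalized cochain algebras. It commutes with permutations of the factors and is compatible with fundamental cycles, see \cite{EM66}. In what follows, tensor products of polynomials are taken over the ring of polynomials in the indeterminates, and we abbreviate
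\[
P=\sv(z)\sv(z'),\qquad Q=\sv(z+z'),\qquad\text{so that}\quad\delta h=P+Q.
\]

\begin{lemma}\label{lem:muprod}
Let $X$ and $X'$ be closed $\C$-framed manifolds of positive dimension with $\dim(X\times X')=2k-1$. Then $\mu_{i,j}(X\times X')=0$ for every admissible pair.
\end{lemma}

\begin{proof}
Mark the data chosen for $X'$ with primes, and work in $\cA\otimes\cA'$. Put
\[
\widetilde\sv=\sv\otimes\sv',\qquad\widetilde h=h\otimes P'+Q\otimes h'.
\]
Then $\delta\widetilde h=P\otimes P'+Q\otimes Q'$, which is \eqref{eq:h}. The cocycles $\widetilde\sv_r$ represent the Wu classes of the product. Also $\widetilde\sv_k=0$, since $k$ exceeds half the dimension. So we may use \eqref{eq:coef}.

Each term of \eqref{eq:M} is now the product of an integral over $X$ and an integral over $X'$. One of the two involves no $h$ or $h'$. Its integrand is a product of factors $\sv(\cdot)$, or of factors $\sv'(\cdot)$, whose arguments add up to $z_1+z_2+z_3+z_4$. By Lemma \ref{lem:wu} this integral is a multiple of the top-degree Wu class of $X$ or $X'$, evaluated on the fundamental class. That Wu class is zero.
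\end{proof}

The next lemma is the key step. Note that if $(i,j)$ is admissible for $X$, then $(2i,2j)$ is admissible for $\Gamma X$.

\begin{lemma}\label{lem:mugamma}
Let $X$ be a closed $\C$-framed manifold of dimension $2k-1$ and let $(i,j)$ be admissible. Then $\mu_{2i,2j}(\Gamma X)=\mu_{i,j}(X)$.
\end{lemma}

\begin{proof}
We first set up a model for the cochains of $\Gamma X$. The interchange $T$ is an automorphism of the differential algebra $\cA\otimes\cA$. Let $\cB$ be the space of pairs $(\alpha,\beta)$ of elements of $\cA\otimes\cA$, where $\beta$ is shifted up by one degree, with
\[
\delta(\alpha,\beta)=(\delta\alpha,\ \delta\beta+\alpha+T\alpha),\qquad(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\ \alpha\beta'+\beta\,T\alpha').
\]
This is the subalgebra of $\cA\otimes\cA\otimes C^*(\Delta^1)$ of elements whose value $\alpha$ at $0$ and value at $1$ are related by $T$. The normalized cochains of $\Gamma X$ form the subalgebra of the normalized cochains of $X\times X\times\Delta^1$ defined by the same condition. So the dual shuffle map sends them multiplicatively to $\cB$, and this is a quasi-isomorphism by the five lemma. Evaluation on the fundamental class becomes $\int(\alpha,\beta)=(\int\otimes\int)\beta$.

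Next we claim that the \emph{even} Wu classes of $\Gamma X$ are represented by the even coefficients of
\[
\widetilde\sv(z)=\big(\sv(z)\otimes\sv(z),\,0\big).
\]
The tangent bundle of $\Gamma X=S^1\times_{\Z/2}(X\times X)$ is the sum of a trivial line bundle and the vertical tangent bundle. The latter extends over $S^\infty\times_{\Z/2}(X\times X)$. The cellular cochain complex of this space is $\bigoplus_{m\geq0}t^m(\cA\otimes\cA)$, with $t$ of degree one and differential $\delta+t(1+T)$. Restriction to $\Gamma X$ takes $\sum t^m\alpha_m$ to $(\alpha_0,\alpha_1)\in\cB$.

Put $H=H^*(X)$. The map $\iota\otimes\iota:H\otimes H\to\cA\otimes\cA$ is an equivariant quasi-isomorphism. Hence every class on $S^\infty\times_{\Z/2}(X\times X)$ has a representative $\sum t^m\alpha_m$ in which each $\alpha_m$ comes from a $T$-invariant element of $H\otimes H$. If the class has even degree, then $\alpha_1$ has odd degree. An invariant element of odd degree in $H\otimes H$ lies in the image of $1+T$, so $t\alpha_1$ is a coboundary. Thus the restriction of the class to $\Gamma X$ is represented by $(\alpha_0,0)$. The element $\alpha_0$ is determined by the restriction of the class to the fibre $X\times X$. For $v_{2r}$ this restriction is $\sum_{a+b=2r}v_a\otimes v_b$, which proves the claim.

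All coefficients of $\widetilde\sv$ are cocycles, and $\widetilde\sv_{2k}=0$ because $\sv_r=0$ for $r\geq k$. Now put
\[
\widetilde h=\big(h\otimes P+Q\otimes h,\ h\otimes h\big).
\]
We compute
\begin{align*}
\delta(h\otimes P+Q\otimes h)&=P\otimes P+Q\otimes Q,\\
(1+T)(h\otimes P+Q\otimes h)&=h\otimes(P+Q)+(P+Q)\otimes h=\delta(h\otimes h).
\end{align*}
Therefore $\delta\widetilde h=(P\otimes P+Q\otimes Q,0)=\widetilde\sv(z)\widetilde\sv(z')+\widetilde\sv(z+z')$. So $(\widetilde\sv,\widetilde h)$ solves \eqref{eq:h} and may be used in \eqref{eq:coef} for the pair $(2i,2j)$.

The second component of $\widetilde h(z_1,z_2)\widetilde\sv(z_3)\widetilde\sv(z_4)$ is the tensor square of $h(z_1,z_2)\sv(z_3)\sv(z_4)$. Its integral is thus the square of the first term of $\mathsf M_X$. The same holds for the other term. Since we are in characteristic two,
\[
\mathsf M_{\Gamma X}=(\mathsf M_X)^2=\mathsf M_X(z_1^2,z_2^2,z_3^2,z_4^2).
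\]
The lemma follows by comparing the coefficients of $z_1^{2i}z_2^{2i}z_3^{2j}z_4^{2j}$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection{Orientable generators}

Every odd number which is not of the form $2^q-1$ can be written uniquely as $2^a(4m+2)-1$ with $a\geq0$ and $m\geq1$. Suppose that $X_m$ is a closed $\C$-framed manifold of dimension $4m+1$ with $s_{4m+1}[X_m]\neq0$, for each $m\geq1$. By \eqref{eq:brown} and Theorem \ref{thm:ss}, the iterated twisted squares $\Gamma^aX_m$ are then polynomial generators of $\Omega_*$. We need to choose the $X_m$ orientable. The argument is modelled on Wall's \cite{Wa60}.

\begin{lemma}\label{lem:orient}
For each $m\geq1$ there is a closed orientable $\C$-framed manifold $X_m$ of dimension $4m+1$ with $s_{4m+1}[X_m]\neq0$.
\end{lemma}

\begin{proof}
Let $\Omega^+_*$ be the cobordism groups associated with $SU/SO\to BO$. Their elements are represented by orientable $\C$-framed manifolds. They are finitely generated, and $\Omega^+_*\otimes\Q\simeq H_*(SU/SO;\Q)$ has the graded dimension of an exterior algebra on generators of degrees $5,9,13,\dots$.

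Direct sum gives a homotopy equivalence $U_1/O_1\times SU/SO\simeq U/O$. The Thom spectrum over the circle $U_1/O_1$ is the mod $2$ Moore spectrum. So there is an exact sequence
\[
\cdots\to\Omega^+_r\xrightarrow{\ 2\ }\Omega^+_r\to\Omega_r\xrightarrow{\ b\ }\Omega^+_{r-1}\xrightarrow{\ 2\ }\cdots,
\]
where $b(Y)$ is a regular fibre of $\det^2\circ\, G:Y\to S^1$. Let $D:\Omega_r\to\Omega_{r-1}$ be $b$ followed by the forgetful map. The fibre is dual to $w_1(Y)$ and has trivial normal bundle. Hence $w_I[DY]=(w_1w_I)[Y]$ for each monomial $w_I$ in the Stiefel--Whitney classes. By Theorem \ref{thm:ss} this determines $D$, and it shows that $D$ is a derivation with $D^2=0$ which vanishes on orientable manifolds.

We claim that $D(\Gamma X)=X\times X$ when $X$ has odd dimension. Let $\pi:X\times X\times S^1\to\Gamma X$ be the double cover. Its class $t\in H^1(\Gamma X)$ is dual to the fibre $X\times X$. The vertical tangent bundle of $\Gamma X$ is the direct image under $\pi$ of the tangent bundle of the first factor, which has odd rank. So $w_1(\Gamma X)=t+\pi_!(w_1\otimes1)$, where $\pi_!$ is the transfer. Now $(t\,w_I)[\Gamma X]=w_I[X\times X]$. On the other hand,
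\[
\big(\pi_!(w_1\otimes1)\,w_I\big)[\Gamma X]=\big((w_1\otimes1)\,\pi^*w_I\big)[X\times X\times S^1]=0,
\]
because the class on the right is pulled back from $X\times X$. This proves the claim.

Suppose by induction that $X_1,\dots,X_{m-1}$ have been chosen. Let $R\subset\Omega_*$ be the polynomial subalgebra generated by the $\Gamma^aX_l$ with $l<m$ and $a\geq0$. Then $R_r=\Omega_r$ for $r\leq4m$, and $R_{4m+1}$ consists of decomposable elements. The algebra $R$ is closed under $D$. It is a tensor product of differential algebras of the form
\[
\Z/2[y_0,y_1,\dots],\qquad Dy_0=0,\quad Dy_{a+1}=y_a^2 .
\]
Each of these is the tensor product of the span of $1$ and $y_0$ with the Koszul complex of the regular sequence $y_0^2,y_1^2,\dots$ in $\Z/2[y_0^2,y_1^2,\dots]$. So $H(R,D)$ is the exterior algebra on $X_1,\dots,X_{m-1}$. In particular its dimension in degree $4m$ is the rank $e$ of $\Omega^+_{4m}$.

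Let $\tau_r$ be the dimension of the kernel of multiplication by $2$ on $\Omega^+_r$. We compute the dimension of $R_{4m}=\Omega_{4m}$ once from $H(R,D)$ and once from the exact sequence:
\[
e+\dim D(R_{4m+1})+\dim D(R_{4m})=e+\tau_{4m}+\tau_{4m-1}.
\]
But $\dim D(R_{r+1})\leq\dim b(R_{r+1})\leq\tau_r$ for all $r$. So these inequalities are equalities for $r=4m$, and therefore $b(R_{4m+1})=b(\Omega_{4m+1})$.

Take $X\in\Omega_{4m+1}$ with $s_{4m+1}[X]\neq0$, and take $Y\in R_{4m+1}$ with $b(Y)=b(X)$. Then $X+Y$ comes from $\Omega^+_{4m+1}$. Since $Y$ is decomposable, $s_{4m+1}[X+Y]\neq0$.
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $k=2^a(2m+1)$. Since an admissible pair exists, $m\geq1$. By Lucas' theorem on binomial coefficients, $(i,j)=(2^ai_0,2^aj_0)$, where $(i_0,j_0)$ is admissible for $2m+1$.

Let $X_m$ be as in Lemma \ref{lem:orient}. By Theorem \ref{thm:ss} and \eqref{eq:brown}, the group $\Omega_{2k-1}$ is spanned by $\Gamma^aX_m$ and by products of closed $\C$-framed manifolds of positive dimension. The homomorphism $\varepsilon_{i,j}$ vanishes on the products by Lemmas \ref{lem:dk}(1) and \ref{lem:muprod}. Applying Lemmas \ref{lem:dk}(2) and \ref{lem:mugamma} $a$ times, and then Corollary \ref{cor:base}, we find
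\[
\varepsilon_{i,j}(\Gamma^aX_m)=\varepsilon_{i_0,j_0}(X_m)=0. \qedhere
\]
\end{proof}

\section{The exceptional cases}\label{sec:excep}

In this section $n=2k-1$, and $k\geq2$ is a power of two.

\subsection{The Hopf invariant of the Gauss map}

Choose a singular cocycle $\sv$ on $U/O$ which represents $v_k$. By Lemma \ref{lem:wu} there is a cochain $\beta$ with $\delta\beta=\sv\cup\sv$. Let $Y$ be a closed $\C$-framed $n$-manifold with stable Gauss map $G$. Since $v_k(Y)=0$, there is a cochain $a$ on $Y$ with $\delta a=G^*\sv$. Then $a\cup G^*\sv+G^*\beta$ is a cocycle, and we put
\[
\mathrm{Hopf}(Y)=\big(a\cup G^*\sv+G^*\beta\big)[Y].
\]
This is the functional square of $v_k$ along $G$. Changing $\beta$ changes it by a Stiefel--Whitney number.

\begin{lemma}\label{lem:hopf}
If all Stiefel--Whitney numbers of $Y$ vanish, then $\mathrm{Hopf}(Y)=d(Y)+\kappa(Y)$. In particular $\mathrm{Hopf}(Y)$ is then independent of all choices.
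\end{lemma}

\begin{proof}
By Theorem \ref{thm:ss}, $Y$ bounds a $\C$-framed manifold $W$. Extend $G$ to a stable Gauss map of $W$, and extend $a$ to a cochain on $W$. Then $c=G^*\sv+\delta a$ is a relative cocycle whose class lifts $v_k(W)$, and
\[
\delta\big(a\cup G^*\sv+G^*\beta\big)=c\cup G^*\sv .
\]
Apply Stokes' formula and Lemma \ref{lem:rank}.
\end{proof}

The ring $\Omega_*$ has no generator in degree $n$. So for every closed $\C$-framed $n$-manifold $(V,\varphi)$ there is a disjoint union $\Pi$ of products of closed $\C$-framed manifolds of positive dimension which has the same Stiefel--Whitney numbers as $V$. If $V$ bounds a compact manifold we take $\Pi$ to be empty. This is always the case for $n=3$ and $n=7$, since $\Omega_3=\Omega_7=0$.

\begin{definition}
We set $\eta(V,\varphi)=\mathrm{Hopf}(V\sqcup\Pi)$.
\end{definition}

\subsection{Proof of the theorem in the exceptional cases}

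\begin{proof}[Proof of Theorem \ref{thm:excep}]
By Lemma \ref{lem:dk}(1), $d(\Pi)=\kappa(\Pi)=0$. So Lemma \ref{lem:hopf} gives
\[
\eta(V,\varphi)=d(V,\varphi)+\kappa(V).
\]
This is the first formula, and it also shows that $\eta$ does not depend on $\Pi$. The second formula is Lemma \ref{lem:change}. Every trivialization is homotopic to one of the form $g\varphi$. Hence $d$ takes both values on $V$ in case (1), and is constant in case (2). We conclude by Theorem \ref{thm:hp}.
\end{proof}

\begin{remark}
Both cases occur in each dimension $n=2^q-1\geq7$. The circle has immersions in $\C$ with no double point and with one double point. By Lemma \ref{lem:dk}(2), the connected manifold $\Gamma^{q-1}S^1$ has totally real immersions of both parities, so it falls under case (1). The sphere $S^n$ falls under case (2), since the Chern number $c_k(E_g)$ is then divisible by $(k-1)!$. For $n=3$ case (1) always holds, as one sees by composing a collapse map $V\to S^3$ with a generator of $\pi_3U_3$.
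\end{remark}

The invariant $\eta$ can be evaluated on an arbitrary null-cobordism, with no extra structure. Write $v_k=K(w_1,\dots,w_k)$ for the universal Wu polynomial. For instance $K=w_2+w_1^2$ for $k=2$, and $K=w_4+w_1w_3+w_2^2+w_1^4$ for $k=4$.

\begin{lemma}\label{lem:chern}
Let $W$ be any compact manifold with $\p W=V\sqcup\Pi$. Let $c_r\in H^{2r}(W,\p W)$ be the mod $2$ Chern classes of $TW\otimes\C$ relative to the $\C$-framing of the boundary. Then
\[
\eta(V,\varphi)=\kappa(V)+\chi(W)+K(c_1,\dots,c_k)[W,\p W]\pmod 2.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ss}, $V\sqcup\Pi$ bounds a $\C$-framed manifold $W_0$. By Lemmas \ref{lem:fill} and \ref{lem:dk}(1), $d(V,\varphi)\equiv\chi(W_0)$. For the closed manifold $Y=W\cup W_0$ we have
\[
\chi(W)+\chi(W_0)\equiv\chi(Y)\equiv v_k(Y)^2[Y]=K(w_1^2,\dots,w_k^2)[Y].
\]
Now $w_r(Y)^2$ is the reduction of $c_r(TY\otimes\C)$. This bundle is stably trivialized over $W_0$, so its Chern numbers are the relative Chern numbers of $W$.
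\end{proof}

\section{Applications}\label{sec:app}

\subsection{The role of the semicharacteristic}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
If $TV\otimes\C$ is trivial and $v_i=0$, take $x=0$ and $u=a=0$ in Definition \ref{def:mu}. Then $\mu(V)=0$, and Theorem \ref{thm:intro} applies. A spin manifold has $v_1=v_2=0$. If $n\geq5$ is odd and $n\not\equiv7$ mod $8$, then either $k\geq3$ is odd and we take $i=1$, or $k\geq6$ is congruent to $2$ mod $4$ and we take $i=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
We define a bundle $E$ of rank $k$ over a closed $k$-manifold $X$. If $k$ is odd, let $X=(S^1)^k$ and let $E$ be the product of $k$ M\"obius bundles. If $k$ is even, let $X=(S^2)^{k/2}$ and let $E$ be the real bundle underlying the product of $k/2$ Hopf bundles. In both cases $TX$ is stably trivial, $E\otimes\C$ is trivial, $w_k(E)\neq0$, and $\chi(X)$ is even.

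Let $X_0$ be the complement of an open disk in $X$. Let $W$ be the disk bundle of $E$, and let $W'$ be its restriction to $X_0$, with corners rounded. Both admit $\C$-framings. Put $V=\p W$ and $V'=\p W'$. By Lemma \ref{lem:fill},
\[
d(V)\equiv\chi(X)\equiv0,\qquad d(V')\equiv\chi(X_0)\equiv1 .
\]
By Theorem \ref{thm:intro} these values hold for all totally real immersions. So $V$ has a totally real embedding and $V'$ has none. If $k$ is even, then $V$ is an $S^{k-1}$-bundle over a simply connected manifold, and $V'$ bounds a simply connected $2k$-dimensional handlebody with handles of index less than $k$. Hence both are simply connected.

It remains to compare the cohomology. Put $B=H^*(X_0)$, which is the quotient of $H^*(X)$ by its top class. Because $w_k(E)\neq0$, the Gysin sequence shows that the image of $H^*(X)\to H^*(V)$ is isomorphic to $B$ and equals $H^{<k}(V)$. For $V'$ we have $H^r(W',V')\simeq H_{2k-r}(X_0)=0$ when $r\leq k$. So $B=H^*(W')$ maps isomorphically onto $H^{<k}(V')$. In both cases $B$ is a subalgebra closed under the Steenrod squares, and it contains the total Wu class $v$, which is that of $E|_{X_0}$.

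These data determine the rest of the structure. Poincar\'e duality identifies $H^{\geq k}$ with the dual of $B$ as a $B$-module. The product of two classes in $H^{\geq k}$ vanishes for degree reasons. The squares on $H^{\geq k}$ are given by Wu's formula, which says that $\Sq(x)\,y$ and $x\,v\,\Sq^{-1}(y)$ have the same value on the fundamental class for all $y\in B$. Hence $H^*(V)\simeq H^*(V')$ as algebras over the Steenrod algebra.
\end{proof}

\begin{remark}
In these examples $\kappa(V)=\kappa(V')\equiv\dim B$ is odd. So $\mu(V)=1$, and $V$ has a totally real embedding although its semicharacteristic is nonzero.
\end{remark}

\subsection{Lagrangian immersions}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Let $f$ be an exact Lagrangian immersion which induces $\varphi$. By \cite[Theorem 1.1]{EEMS13}, for odd $n\geq3$ there is a Hamiltonian regular homotopy from $f$ to a self-transverse immersion which has one double point if $d(f)=1$, and two if $d(f)=0$. These numbers cannot be lowered, because the parity is fixed and $\C^n$ contains no closed exact Lagrangian submanifold \cite{G85}. By Theorems \ref{thm:intro} and \ref{thm:excep}, $d(f)=\kappa(V)+\rho$.
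\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:folds}]
Let $\gamma$ be the constant distribution along $f$. After one stabilization, the rotation which $\gamma$ makes across the fold locus can be moved into the extra factor $\C$. This is the first step in the proof of stable triviality of formal folds in \cite[Section 2.2]{AD21}, and that step applies to any closed manifold. It shows that $\gamma\oplus\R$ is homotopic to $TV\oplus\ell$ for some $\ell:V\to U_1/O_1$. So the sum of the stable Gauss map $G$ and $\ell$ is zero in the group $[V,U/O]$. Therefore $G$ is homotopic to the complex conjugate of $\ell$, and we may assume that $G$ factors through a circle.

It follows that $w_r(V)=0$ and $v_r(V)=0$ for $r\geq2$, and that $w_1(V)^2=0$. Suppose that $k$ is not a power of two. Then there is an admissible pair with $i\geq2$, and so $\mu(V)=0$. Suppose that $k$ is a power of two. Then the Stiefel--Whitney numbers of $V$ vanish, so $\eta(V,\varphi)=\mathrm{Hopf}(V)$. Since $k\geq2$, the cochain $a$ can be chosen on the circle. The cocycle defining $\mathrm{Hopf}(V)$ is then pulled back from the circle and has degree $n\geq3$, so $\eta(V,\varphi)=0$. In both cases $d(f)=\kappa(V)$.
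\end{proof}

\end{document}
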